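\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cc}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\BH}{\mathcal B(H)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Masas of the Calkin algebra]{A short proof of Koszmider's theorem on masas of the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koszmider constructed in ZFC $2^\cc$ non-isomorphic masas of the Calkin algebra that are generated by projections and have no commutative lift. Under CH he classified the masas generated by projections up to isomorphism. We give short proofs of both results. The first comes from gluing two copies of $\beta\N\setminus\N$ along a closed set. The second comes from a single $2\times2$ rotation inside the Calkin algebra, and our proof gives $2^\cc$ unitary equivalence classes in each isomorphism type.
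\end{abstract}

\maketitle

\section{Introduction}

Let $H=\ell_2$, let $\Q=\BH/\mathcal K(H)$ be the Calkin algebra, and let $\pi\colon\BH\to\Q$ be the quotient map. Note that $|\Q|=\cc$. A \emph{masa} of $\Q$ is a maximal commutative C*-subalgebra, or equivalently a C*-subalgebra equal to its commutant in $\Q$. It has a \emph{commutative lift} if it is the image under $\pi$ of a commutative C*-subalgebra of $\BH$. Compact spaces are Hausdorff. A compact space is an \emph{F-space} if disjoint open $F_\sigma$ subsets have disjoint closures. We prove the following theorem.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(A)] There are $2^\cc$ pairwise non-homeomorphic totally disconnected compact spaces $K$, none of them an F-space, such that $C(K)$ is $*$-isomorphic to a masa of $\Q$ which has no commutative lift and admits no conditional expectation from $\Q$.
\item[(B)] Assume CH, and let $K$ be a nonempty totally disconnected compact space. Then $C(K)$ is $*$-isomorphic to a masa of $\Q$ if and only if $K$ has weight at most $\cc$ and has no $G_\delta$ point. In that case there are $2^\cc$ such masas that have no commutative lift and are pairwise non-conjugate by unitaries of $\Q$.
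\end{enumerate}
\end{theorem}

Recall that $K$ is totally disconnected exactly when $C(K)$ is generated by projections, and is an F-space exactly when $C(K)$ is a SAW*-algebra.

\subsection*{Previous results}
Anderson \cite{And} constructed under CH a masa of $\Q$ generated by projections with no commutative lift. Shelah and Stepr\=ans \cite{SS} weakened the hypothesis. Akemann and Weaver \cite{AW} showed by counting, in ZFC, that $2^\cc$ masas have no commutative lift. Theorem~\ref{main} is due to Koszmider \cite[Theorem 1.1]{K1}, with ``more than $\cc$'' in place of $2^\cc$ in (B). To my knowledge his is the only earlier proof. The sequel \cite{K2} adapts the same method to the Cohen model.

\subsection*{What is new}
The contribution is a simpler proof, which uses no result of \cite{K1,K2}.

For (A), the proof in \cite{K1} uses maximal almost disjoint families and uncountably many bases of $\C^2$. It needs perturbation estimates to show that the masas are generated by projections, and Pfitzner's theorem on the Grothendieck property \cite{Pf} to exclude expectations. We use one open subset of $\beta\N\setminus\N$ and two bases of $\C^2$. The spectrum of the masa is then explicit, and the required properties can be read off directly.

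For (B), the inductive step in \cite{K1} lifts Boolean algebras to $\BH$, builds a projection block by block with commutator estimates, and verifies Sikorski's extension criterion. We stay in $\Q$ and conjugate by one unitary, which preserves the isomorphism type automatically. The lemma that supplies this unitary also shows that $G_\delta$ points cannot occur. The number $2^\cc$ in (B), which is optimal, is a by-product.

Several ideas are retained from \cite{K1}: working in $M_2(\ell_\infty/c_0)$ by means of the Johnson--Parrott theorem, recovering a set of reals from a masa and one parameter, and choosing the next projection in (B) to split the same character as the operator to be excluded. The recursion of length $\omega_1$ goes back to \cite{And}, and excluding lifts by counting to \cite{AW}. Placing two non-commuting matrices on open sets with a common boundary point is a familiar obstruction to diagonalizing matrices over $C(X)$; compare \cite{GP}.

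\subsection*{Results used}
Besides Gelfand duality and the spectral theorem, we use three classical facts.

\begin{enumerate}
\item[(F1)] (Weyl--von Neumann \cite{vN}.) Two self-adjoint operators in $\BH$ with the same essential spectrum are unitarily equivalent modulo compact operators. Hence self-adjoint elements of $\Q$ with the same spectrum are unitarily equivalent.
\item[(F2)] (Johnson--Parrott \cite{JP}; see also \cite[12.3.2]{Far}.) The image $\ell_\infty/c_0$ of the algebra of diagonal operators is a masa of $\Q$.
\item[(F3)] (See \cite[Section 1.2]{vM}.) The spectrum $\beta\N\setminus\N$ of $\ell_\infty/c_0$ is a totally disconnected compact F-space without isolated points, in which every nonempty $G_\delta$ set has nonempty interior.
\end{enumerate}

\section{Proof of (A)}

\begin{lemma}\label{lift}
If a masa $\M\cong C(K)$ of $\Q$ has a commutative lift, then $K$ is an F-space.
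\end{lemma}

\begin{proof}
Let $\M=\pi(B)$ with $B$ a commutative C*-algebra. Two disjoint open $F_\sigma$ subsets of $K$ have the form $\{f>0\}$ and $\{f<0\}$ for a self-adjoint $f\in\M$. Lift $f$ to a self-adjoint $T\in B$. The spectral projection $P=1_{(0,\infty)}(T)$ commutes with $B$, so $\pi(P)\in\M$. Since $PT=T_+$, we have $\pi(P)f=f_+$. Thus the continuous function $\pi(P)$ equals $1$ on the first set and $0$ on the second.
\end{proof}

Put $X=\beta\N\setminus\N$. Identifying $H$ with $H\oplus H$, we obtain an inclusion
\[
C(X,M_2)=M_2(\ell_\infty/c_0)\subseteq M_2(\Q)\cong\Q .
\]
By (F2), applied to each of the four matrix entries, an element of $\Q$ that commutes with all scalar-valued functions in $C(X,M_2)$ belongs to $C(X,M_2)$.

Fix non-commuting rank-one projections $p,q\in M_2$. Their commutants are $D_p=\C p+\C(1-p)$ and $D_q=\C q+\C(1-q)$, and $D_p\cap D_q=\C1$. For an open set $U\subseteq X$ put
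\[
V=X\setminus\overline U,\qquad F=\overline U\cap\overline V .
\]
Then $X=\overline U\cup\overline V$, and $F$ is disjoint from $U$ and from $V$. Define
\[
\M_U=\{f\in C(X,M_2): f(U)\subseteq D_p,\ f(V)\subseteq D_q\}.
\]
By continuity, every $f\in\M_U$ maps $\overline U$ into $D_p$ and $\overline V$ into $D_q$. In particular, $f$ is scalar on $F$.

Let $K_U$ be the compact space obtained from $X\times\{0,1\}$ by identifying $(x,0)$ with $(x,1)$ for each $x\in F$. Let $\rho\colon K_U\to X$ be the natural map. A connected subset of $K_U$ lies in a fibre of $\rho$, and fibres have at most two points. So $K_U$ is totally disconnected.

\begin{lemma}\label{glue}
$\M_U$ is a masa of $\Q$, and it is $*$-isomorphic to $C(K_U)$.
\end{lemma}

\begin{proof}
An element of $C(K_U)$ is a pair of functions $g_0,g_1\in C(X)$ that agree on $F$. Send it to
\[
f=\begin{cases}
g_0\,p+g_1(1-p)&\text{on }\overline U,\\
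g_0\,q+g_1(1-q)&\text{on }\overline V.
\end{cases}
\]
The two formulas agree on $F$, so this defines an injective $*$-homomorphism into $\M_U$. It is onto: given $f\in\M_U$, take $g_0=\Tr(fp)$ on $\overline U$, $g_0=\Tr(fq)$ on $\overline V$, and $g_1=\Tr(f)-g_0$. These functions are well defined and agree on $F$, because $f$ is scalar there. In particular, $\M_U$ is commutative.

Let $y\in\Q$ commute with $\M_U$. Since $\M_U$ contains the scalar-valued functions, $y\in C(X,M_2)$. For every clopen $C\subseteq U$ we have $1_Cp\in\M_U$, so $y(C)\subseteq D_p$. Hence $y(U)\subseteq D_p$. Likewise $y(V)\subseteq D_q$, so $y\in\M_U$.
\end{proof}

\begin{lemma}\label{bad}
Suppose that $C\subseteq X$ is clopen and that $W=C\cap U$ is an $F_\sigma$ set which is not closed. Then neither $\rho^{-1}(C)$ nor $K_U$ is an F-space, and $\M_U$ has no commutative lift and admits no conditional expectation from $\Q$.
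\end{lemma}

\begin{proof}
The set $Z=C\setminus W$ is a $G_\delta$. By (F3), applied to its intersections with open sets, the interior of $Z$ is dense in $Z$. This interior misses $U$, so it lies in $V$. Hence $Z\subseteq\overline V$. Pick $x\in\overline W\setminus W$. Then $x\in\overline U\cap Z\subseteq F$.

Since $W$ misses $F$, the two copies of $W$ in $K_U$ are disjoint open $F_\sigma$ subsets of the clopen set $\rho^{-1}(C)$. Both have the unique point above $x$ in their closure. So $\rho^{-1}(C)$ and $K_U$ are not F-spaces, and Lemma~\ref{lift} excludes a commutative lift.

Suppose that $E\colon\Q\to\M_U$ is a conditional expectation. Thus $E$ is an $\M_U$-bimodule map fixing $\M_U$. Regard $p$ as a constant function. For every clopen $N\subseteq U$, both $1_N$ and $1_Np$ lie in $\M_U$, so
\[
1_NE(p)=E(1_Np)=1_Np .
\]
Thus $E(p)$ takes the value $p$ on $U$, and by continuity at $x$. This is impossible, since elements of $\M_U$ are scalar on $F$.
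\end{proof}

Taking $C=X$, we see that any non-closed open $F_\sigma$ set $U$ already gives a masa of the required kind. It remains to obtain $2^\cc$ isomorphism types.

\begin{proof}[Proof of Theorem~\ref{main}(A)]
An enumeration of the rationals in $[0,1]$, viewed in $\ell_\infty/c_0=C(X)$, is a continuous surjection $h\colon X\to[0,1]$. By (F3), each fibre $h^{-1}(r)$ contains a nonempty clopen set $C_r$. As $X$ has no isolated points, $C_r$ contains an infinite sequence of disjoint nonempty clopen sets. Their union $W_r$ is an open $F_\sigma$ set which is not closed. For nonempty $S\subseteq[0,1]$ put
\[
U(S)=\bigcup_{r\in S}W_r .
\]
For $r\in S$ we have $C_r\cap U(S)=W_r$. By Lemmas~\ref{glue} and~\ref{bad}, the space $K_{U(S)}$ and the masa $\M_{U(S)}$ have the properties listed in (A).

For a compact space $K$ and $g\in C(K)$ define
\[
I(K,g)=\{r\in[0,1]: g^{-1}(r)\text{ contains a clopen subset of $K$ that is not an F-space}\}.
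\]
We claim that $I(K_{U(S)},h\circ\rho)=S$. If $r\in S$, then $\rho^{-1}(C_r)$ is a clopen set as required, by Lemma~\ref{bad}. Now let $r\notin S$, and let $L\subseteq K_{U(S)}$ be a clopen set on which $h\circ\rho=r$. Its preimage in $X\times\{0,1\}$ is $(L_0\times\{0\})\cup(L_1\times\{1\})$, where $L_0,L_1\subseteq h^{-1}(r)$ are clopen in $X$. These open sets miss $U(S)$, so they miss its closure, and no gluing takes place over them. Hence $L$ is homeomorphic to the disjoint union of two clopen subsets of the F-space $X$, and so is an F-space. This proves the claim.

Fix one of our spaces $K$. If $K_{U(S)}$ is homeomorphic to $K$, then $S=I(K,g)$ for some $g\in C(K)$. Since $|C(K)|\le|\Q|=\cc$, this happens for at most $\cc$ sets $S$. There are $2^\cc$ sets $S$, so there are $2^\cc$ homeomorphism types.
\end{proof}

\section{Proof of (B)}

All subalgebras of $\Q$ and of $C(K)$ in this section contain the unit, and an \emph{embedding} is a unital injective $*$-homomorphism. We use two elementary facts. First, a character of a C*-subalgebra of a commutative C*-algebra extends to a character of the whole algebra. Second, every nonzero projection of $\Q$ lifts to a projection of infinite rank. Therefore any two nonzero projections of $\Q$ are Murray--von Neumann equivalent, and $e\Q e\cong\Q$ for every nonzero projection $e$.

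\begin{lemma}\label{eigen}
Let $D\subseteq\Q$ be a commutative C*-subalgebra, and let the character $\chi$ be a $G_\delta$ point of its spectrum (this is automatic if $D$ is separable). Then there is a nonzero projection $e\in\Q$ with $de=ed=\chi(d)e$ for all $d\in D$.
\end{lemma}

\begin{proof}
Choose a positive $f\in D$ vanishing exactly at $\chi$, and a self-adjoint lift $T$ of $f$. Since $0$ is in the spectrum of $f$, the operators $T$ on $H$ and $T\oplus0$ on $H\oplus H\cong H$ have the same essential spectrum. By (F1), $f$ is unitarily equivalent to $\pi(T\oplus0)$. So $fe=0$ for some nonzero projection $e\in\Q$. The closed ideal $\{d\in D:de=0\}$ contains $f$, hence contains $\ker\chi$. Thus $(d-\chi(d)1)e=0$ for all $d\in D$. Taking adjoints gives the other identity.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}(B)]
Let $\M\cong C(K)$ be a masa. The cozero sets form a base of $K$ of size at most $|\M|\le\cc$. If $K$ had a $G_\delta$ point, Lemma~\ref{eigen} would give a nonzero projection $e$ on which $\M$ acts by scalars. The noncommutative algebra $e\Q e$ would then commute with $\M$, and so be contained in $\M$, a contradiction.
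\end{proof}

From now on, $K$ is a nonempty totally disconnected compact space without $G_\delta$ points. A \emph{partial embedding} is an embedding $\varphi\colon A\to\Q$, where $A\subseteq C(K)$ is a C*-subalgebra generated by countably many projections. The next lemma is well known (compare \cite{BDF}).

\begin{lemma}\label{extend}
Let $\varphi\colon A\to\Q$ be a partial embedding and let $b\in C(K)$ be a projection. Then $\varphi$ extends to an embedding of $B=C^*(A,b)$.
\end{lemma}

\begin{proof}
If the projections $p_1,p_2,\dots$ generate $A$, then $a=\sum_n3^{-n}p_n$ separates the characters of $A$, so $A=C^*(1,a)$. For the same reason $B\cong C(Y)$ for a compact set $Y\subseteq\R$. Choose a sequence $(y_n)$ in $Y$ all of whose tails are dense. Then $g\mapsto\pi(\diag(g(y_n)))$ gives an embedding $\theta\colon B\to\Q$. Both $\theta(a)$ and $\varphi(a)$ have the same spectrum as $a$. By (F1), $w\theta(a)w^*=\varphi(a)$ for some unitary $w\in\Q$. So $w\theta(\cdot)w^*$ extends $\varphi$.
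\end{proof}

\begin{lemma}\label{rotate}
Let $\varphi\colon A\to\Q$ be a partial embedding and let $t\in\Q\setminus\varphi(A)$ be self-adjoint. Then $\varphi$ extends to a partial embedding whose range does not commute with $t$.
\end{lemma}

\begin{proof}
We may assume that $t$ commutes with $\varphi(A)$, since otherwise $\varphi$ itself works. By the Stone--Weierstrass theorem, two distinct characters of $C^*(\varphi(A),t)$ have the same restriction $\omega$ to $\varphi(A)$. They must differ at $t$. The set
\[
\{x\in K: a(x)=\omega(\varphi(a))\text{ for all }a\in A\}
\]
is nonempty, and it is a $G_\delta$ because $A$ is separable. So it contains two distinct points. Choose a projection $b\in C(K)$ separating them. By Lemma~\ref{extend}, extend $\varphi$ to an embedding $\psi$ of $B=C^*(A,b)$, and put $s=\psi(b)$.

If $st\ne ts$, we are done. Otherwise $D=C^*(\psi(B),t)$ is commutative and separable. Let $\Omega$ be the set of characters of $D$ extending $\omega$. Characters of $\psi(B)$ and of $C^*(\varphi(A),t)$ extend to $D$. Hence $s$ takes both values $0$ and $1$ on $\Omega$, and $t$ is not constant on $\Omega$. It follows that there are $\chi_1,\chi_2\in\Omega$ with
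\[
\chi_1(s)=1,\qquad\chi_2(s)=0,\qquad\chi_1(t)\ne\chi_2(t),
\]
for if every pair satisfying the first two conditions agreed at $t$, then $t$ would be constant on $\Omega$.

Let $e_1,e_2$ be the projections given by Lemma~\ref{eigen} for $\chi_1,\chi_2$. They are orthogonal, as $e_1\le s$ and $e_2\le1-s$. Put $e=e_1+e_2$, and choose $v\in\Q$ with $v^*v=e_1$ and $vv^*=e_2$. Then $e_1,e_2,v,v^*$ are the matrix units of a copy of $M_2$ with unit $e$. Let $u$ be the unitary that rotates by $45^\circ$ in this copy:
\[
u=(1-e)+\tfrac1{\sqrt2}(e+v-v^*).
\]
Every $d\in\varphi(A)$ satisfies $de=ed=\omega(d)e$, and therefore commutes with $u$. So the partial embedding $u\psi(\cdot)u^*$ still extends $\varphi$. Its range contains $s'=usu^*$. Since $u$ commutes with $e$ and $se=e_1$, we have $s'e=ue_1u^*=\frac12(e+v+v^*)$. Hence $e_2s'e_1=v/2$, and
\[
e_2(ts'-s't)e_1=\tfrac12\bigl(\chi_2(t)-\chi_1(t)\bigr)v\ne0.\qedhere
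\]
\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{main}(B)]
First, every partial embedding $\varphi\colon A\to\Q$ extends to two partial embeddings whose ranges do not commute with each other. Indeed, $K$ is not metrizable, so some projection $b\in C(K)$ lies outside $A$. Lemma~\ref{extend} gives one extension $\psi$, defined at $b$. Lemma~\ref{rotate}, applied to $\varphi$ and $t=\psi(b)\notin\varphi(A)$, gives the other.

Now assume CH, and that $K$ has weight at most $\cc$. Each clopen set is a finite union of basic open sets, so we can list the projections of $C(K)$ as $(b_\alpha)_{\alpha<\omega_1}$. List the self-adjoint elements of $\Q$ as $(t_\alpha)_{\alpha<\omega_1}$. By recursion on $\alpha\le\omega_1$ we define embeddings $\varphi_\eta$ for $\eta\in\{0,1\}^\alpha$. They increase along each branch, and for $\alpha<\omega_1$ they are partial embeddings.

Start with the embedding of $\C1$. At limit stages take the union along the branch, which is isometric, and extend it to the closure of its domain. Given $\varphi_\eta$ with $\eta\in\{0,1\}^\alpha$ and $\alpha<\omega_1$, use Lemmas~\ref{extend} and~\ref{rotate} to extend it to a partial embedding $\varphi$ such that
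\begin{enumerate}
\item[(i)] $b_\alpha$ is in the domain of $\varphi$;
\item[(ii)] $t_\alpha$ either belongs to the range of $\varphi$ or does not commute with that range.
\end{enumerate}
Let $\varphi_{\eta0}$ and $\varphi_{\eta1}$ be partial embeddings extending $\varphi$ whose ranges do not commute with each other.

Let $\eta\in\{0,1\}^{\omega_1}$. By (i), $\varphi_\eta$ is defined on all of $C(K)$. By (ii), its range contains every self-adjoint element that commutes with it, so the range is a masa. Different $\eta$ give masas that do not commute with each other, and hence are different. We have obtained $2^{\omega_1}=2^\cc$ masas isomorphic to $C(K)$.

At most $\cc$ masas have a commutative lift. Indeed, if $B$ is a commutative lift of a masa $\M$, then the strong closure of $B$ commutes with $B$, so its image under $\pi$ is also $\M$. This closure is determined by its unit ball, which is a strongly closed subset of the unit ball of $\BH$. The latter is separable and metrizable in the strong topology, so it has only $\cc$ closed subsets.

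Discard the masas with a commutative lift; $2^\cc$ remain. Each unitary equivalence class has at most $|\Q|=\cc$ members, so the remaining masas represent $2^\cc$ classes.
\end{proof}

\end{document}
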